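# One Feedback Link Removes One User: Computation over Gaussian Multiple-Access Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the recovery of a finite-field sum of $K$ messages over a vector Gaussian multiple-access channel whose output is fed back to one encoder. We prove a reduction theorem: any codes that allow the superposition of the other $K-1$ signals to be decoded can be converted into a computation code for all $K$ users, at any rate below both their rate and the capacity of the remaining user. The channel matrices are arbitrary, and the encoders without feedback may have arbitrary input alphabets. For two users, this determines the computation capacity at every signal-to-noise ratio (SNR) and for every antenna configuration. For the symmetric scalar channel with $K\ge3$ users and SNR $P$, we prove a converse showing that the capacity is $\frac12\log(\frac1{K-1}+P)+O(P^{-5/4})$. To this accuracy, one feedback link has the same effect as removing one user.

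## I. Introduction

A receiver that needs only a linear function of several messages can exploit the superposition performed by the channel. This observation underlies computation over multiple-access channels (MACs) [1], compute-and-forward [2], and lattice coding for two-way relaying [3], [4]. On the symmetric $K$-user Gaussian MAC, nested lattices deliver the modulo sum at rate $\frac12\log(\frac1K+P)$, while the cut-set bound is $\frac12\log(1+P)$. Scaling the lattices helps when the users are unequal [5]. Rates for general continuous channels have been obtained by discretizing the inputs and applying linear codes over large prime fields [6], [7]. With several antennas or restricted alphabets, these methods suffer further losses, since the codewords must be aligned at the receiver.

Feedback is known to enlarge the capacity region of the ordinary MAC [8], [9], and it can help computation in networks with several receivers [10]. The closest work to ours is that of Ordentlich, Erez and Nazer [11]. They extended the Cover–Leung scheme to computation, with feedback to every encoder, and obtained a rate above $\frac12\log(\frac34+P)$ for two symmetric users. The computation capacity with feedback remained open.

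In this paper, we give feedback to one encoder only and allow any number of users and antennas. We prove three results.

1. The computation capacity is at least the smaller of that encoder's single-user capacity and the rate at which the sum of the other received signals can be decoded (Theorem 1).
2. For two users, it equals the smaller single-user capacity, for all channel matrices and any input alphabet at the second encoder (Theorem 2). For more users, the cut-set bound is attained under an explicit condition (Corollary 1).
3. For $K\geq 3$ symmetric users, it is $\frac12\log(\frac1{K-1}+P)$ up to an error that is negligible compared with the gap to the cut-set bound (Theorem 3).

In our scheme, the receiver decodes none of the transmitted codewords and never decodes their sum. It forms a single weighted sum of many output blocks. The encoder with feedback decodes the superposition of the other signals, thereby learns the noise, and cancels the noise from the weighted sum. Every other encoder chooses a sequence of codewords whose discretized contribution has a prescribed syndrome under a common linear code. Alignment is therefore needed only once, and its cost is spread over all the blocks.

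The noise cancellation is that of Schalkwijk and Kailath [12], in the control form of [13]. The fact that additive interference merely shifts their linear estimate was exploited for dirty-paper coding in [14]. Decoding through a single feedback link goes back to [15]. We take the use of discretization with linear codes from [6], [7], and the selection of codewords by hashing from [16], [17]. Our collision bound is a version of the transversality argument of [18]. The converse uses auxiliary receivers, as in [19], and transportation estimates, as in [20].

Section II gives the model and auxiliary results. Section III constructs the weighted sum and analyzes its discretization. Section IV contains the reduction theorem and its exact consequences, Section V treats the symmetric channel, and Section VI concludes. Detailed proofs are in the appendices.

*Notation:* Logarithms are natural. We write $[a,b]$ for a range of integers, $\mathbb F_q$ for the field of prime order $q$, and $h(\cdot)$ for differential entropy. A block of $n$ output vectors is an $m\times n$ matrix, identified with a point of $\mathbb R^N$, $N=mn$. The norm $\|\cdot\|$ is the Euclidean norm, and $\|\cdot\|_{\rm op}$ is the operator norm. Random orthogonal matrices are Haar distributed.

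## II. Preliminaries

### A. Channel Model

**Definition 1 (Vector Gaussian MAC).** The output at time $i$ is
$$Y_i=\sum_{k=1}^K H_kX_{k,i}+Z_i\in\mathbb R^m,$$
where the $Z_i$ are independent $\mathcal N(0,I_m)$ vectors and the $H_k\in\mathbb R^{m\times d_k}$ are known to all terminals. An input block of length $n$ is *admissible* for user $k$ if its symbols lie in a Borel set $\mathsf X_k\subseteq\mathbb R^{d_k}$ and its energy is at most $nP_k$. We assume $\mathsf X_1=\mathbb R^{d_1}$ and $P_k>\inf_{x\in\mathsf X_k}\|x\|^2$.

The single-user capacities are
$$C_k=\sup\{I(X;H_kX+Z):X\in\mathsf X_k,\ \mathbb E\|X\|^2\le P_k\}.$$
In particular, $C_1=\max\frac12\log\det(I+H_1QH_1^{\mathsf T})$ over $Q\succeq0$ with $\operatorname{tr}Q\le P_1$. The *symmetric channel* has $m=d_k=H_k=1$, $\mathsf X_k=\mathbb R$ and $P_k=P$ for all $k$.

### B. Decoding the Sum of the Received Signals

The next definition follows the formulation of computation over a MAC in [6]. It involves no feedback.

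**Definition 2 (Sum-Decoding Capacity).** A rate $R$ is *sum-decodable* for users $2,\dots,K$ if, along a sequence of lengths $n\to\infty$, there are sets $\mathsf C_2,\dots,\mathsf C_K\subset\mathbb R^N$ such that:

- $|\mathsf C_k|\ge e^{nR}$, and each point of $\mathsf C_k$ is $H_kx$ for an admissible block $x$;
- if $V$ is the sum of independent uniform points of these sets, then $V$ can be recovered from $V+Z$ with error probability tending to zero.

The supremum of such rates is denoted by $C_\Sigma$.

For $K=2$, we have $C_\Sigma=C_2$ by the channel coding theorem with input constraints [21, Ch. 7]. We also use the following known result.

**Lemma 1 (Lattice Rate [2], [22]).** *On the symmetric channel with $L$ users and no feedback, at every positive rate below $\frac12\log(\frac1L+P)$, the receiver can reliably recover both the finite-field sum of the messages and the real sum of the transmitted codewords.*

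The codes in Definition 2 have no prescribed structure. We need only the following consequence of their reliability.

**Lemma 2 (Absence of Clusters).** *Let $0<R<C_\Sigma$ and $\epsilon>0$. The sets in Definition 2 can be chosen at rate $R$ so that every ball of radius $\sqrt{\epsilon n}$ contains at most $4e^{\epsilon n}$ points of each $\mathsf C_k$.*

*Proof.* Start from codes of a rate slightly above $R$. Fixing suitable codewords of the other users gives disjoint decoding regions $\mathsf D_c$, $c\in\mathsf C_k$, for the channel $c\mapsto c+Z$, with vanishing average error. Keep the points satisfying $\Pr(c+Z\in\mathsf D_c)\ge\frac12$. This removes a vanishing fraction of each set, so the sum remains decodable.

If a retained point $c$ is within $\sqrt{\epsilon n}$ of a point $y$, the Cauchy–Schwarz inequality gives
$$\tfrac14\le \Pr(c+Z\in\mathsf D_c)^2\le e^{\|c-y\|^2}\Pr(y+Z\in\mathsf D_c)\le e^{\epsilon n}\Pr(y+Z\in\mathsf D_c).$$
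Sum over these points $c$. ∎

### C. Caps, Lattice Points and Hashing

**Lemma 3 (Three Standard Estimates).**

*(a) If $O$ is a random orthogonal matrix of order $d\ge2$ and $x\ne0$, then $\Pr(\|Ox-y\|\le t)\le(t/\|x\|)^{d-1}$ for every $y$.*

*(b) A ball of radius $t\sqrt N$ contains at most $(5(t+1))^N$ points of $\mathbb Z^N$.*

*(c) (Leftover hash lemma [16].) Let $u,u'$ be independent and identically distributed in $\mathbb F_q^N$, and let $M$ be an independent uniform $a\times N$ matrix over $\mathbb F_q$. The total variation between the law of $Mu$ given $M$ and the uniform law has expectation at most $\frac12\sqrt{q^a\Pr(u=u')}$.*

Part (a) holds because the part of a sphere inside a ball of radius $t$ has area at most that of a sphere of radius $t$. Part (b) follows by placing a unit cube around each point and comparing volumes.

## III. Framework for Combining Output Blocks

This section defines the receiver's weighted sum and establishes its two properties. Encoder 1 can remove the noise from it (Lemma 4), and its discretization retains almost all the entropy of the other encoders' codewords (Lemma 5).

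### A. Construction of the Weights

Fix $0<R<\min\{C_1,C_\Sigma\}$ and $0<\epsilon<R/3$, and put $\beta=e^R$. Scaling down an optimal covariance gives a matrix $Q$ with
$$\operatorname{tr}Q<P_1,\qquad \tfrac12\log\det(I+H_1QH_1^{\mathsf T})=R.$$
Rotate the receive coordinates so that $H_1QH_1^{\mathsf T}=\Lambda^2$, where $\Lambda=\operatorname{diag}(\sigma_1,\dots,\sigma_m)$ and $\sigma_j\ge0$. Let $F=QH_1^{\mathsf T}\Lambda^{+}$, where $\Lambda^+$ is the pseudoinverse. Then $H_1F=\Lambda$. Also $FF^{\mathsf T}\preceq Q$, because $Q^{1/2}H_1^{\mathsf T}(\Lambda^+)^2H_1Q^{1/2}$ is an orthogonal projection.

Given a large prime $q$, let $J$ be the least positive integer with $\beta^J\ge qm^{3/2}J$. We use $T=mJ$ blocks of length $n$ and the discretization step $\Delta=\beta^{-J}$. By the minimality of $J$,
$$\frac1{\beta T\sqrt m}\le q\Delta\le\frac1{T\sqrt m},\qquad \log q=JR-O(\log J).\tag{1}$$
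We let $n\to\infty$ first and $q\to\infty$ afterwards. Implied constants in this section do not depend on $n$ or $q$.

Set
$$\gamma_j=\sqrt{1+\sigma_j^2},\qquad \alpha_j=\begin{cases}\sigma_j/\gamma_j^2,&\sigma_j>0,\\ 1/T,&\sigma_j=0.\end{cases}$$
Let $D=\operatorname{diag}(\gamma_j)$ and $A=\operatorname{diag}(\alpha_j)$ act on the rows of a block. We have $\prod_j\gamma_j=\beta$, and $1/T\le\alpha_j\le1$ when $q$ is large.

**Definition 3 (Weights).** Row indices are taken modulo $m$. For $\tau\in[0,J]$ and $i\in[0,m-1]$, let $B_{\tau,i}$ be the linear map that does the following to each row $j$ of a block:

- it multiplies the row by $b_{i,j}=\prod_{l=1}^i\gamma_{j+l}^{-1}\in[\beta^{-1},1]$;
- it rotates the row by a random orthogonal matrix $O_{\tau,i,j}$ of order $n$;
- it moves the result to row $j+i$.

Let $\Omega_\tau$ be a random orthogonal matrix of order $N$, with all rotations independent. For $t=\tau m+i\le T$, define
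$$G_t=\beta^{-\tau}\Omega_\tau B_{\tau,i}.$$

The maps $G_0$ and $G_T/\Delta$ are orthogonal. Moreover, $b_{i,j}/b_{i+1,j-1}=\gamma_j$ and $\beta b_{m-1,j}=\gamma_j$. Hence, for every $t<T$,
$$G_{t+1}^{-1}G_t=U_tD\quad\text{with $U_t$ orthogonal}.\tag{2}$$

### B. Cancellation of the Noise

**Lemma 4 (Feedback Recursion).** *Fix the rotations and a block $s_0$ with $\|s_0\|\le\sqrt n/T$. For independent noise blocks $Z_t$, define*
$$s_{t+1}=G_{t+1}^{-1}G_t\big(s_t-A(\Lambda s_t+Z_t)\big).\tag{3}$$
*Then*
$$\sum_{t<T}G_tA(\Lambda s_t+Z_t)=G_0s_0-G_Ts_T.\tag{4}$$
*If $q$ is large enough, then with probability tending to one, uniformly in $s_0$ and the rotations, we have $\|Fs_t\|^2\le nP_1$ for all $t<T$ and $\|s_T\|\le2\sqrt N$.*

*Proof.* Multiplying (3) by $G_{t+1}$ and summing gives (4). Since $D(I-A\Lambda)=D^{-1}$, equation (2) gives
$$s_{t+1}=U_t(D^{-1}s_t-DAZ_t).$$
Thus $s_t$ is Gaussian and $\|\mathbb Es_t\|\le\sqrt n/T$.

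Suppose $\operatorname{Cov}(s_t)\preceq vI$ with $v\ge1$. The quantity $v\gamma_j^{-2}+\gamma_j^2\alpha_j^2$ is at most $v$ when $\sigma_j>0$, and equals $v+T^{-2}$ otherwise. By induction, $\operatorname{Cov}(s_t)\preceq(1+1/T)I$ for $t\le T$. Chebyshev's inequality now gives, with probability tending to one,
$$\|Fs_t\|\le\Big(\frac{\|F\|_{\rm op}}T+\sqrt{(1+1/T)\operatorname{tr}Q}+o(1)\Big)\sqrt n,\qquad \|s_T\|\le\Big(\frac1T+\sqrt{1+1/T}+o(1)\Big)\sqrt N.$$
The claims follow for large $T$, because $\operatorname{tr}Q<P_1$. ∎

### C. Discretization of Weighted Sums of Codewords

For a sequence $c=(c_0,\dots,c_{T-1})$ of blocks, define
$$\phi(c)=\sum_{t<T}G_tAc_t,$$
and let $u(c)\in\mathbb Z^N$ be the coordinatewise rounding of $\phi(c)/\Delta$ to a nearest integer.

**Lemma 5 (Collision Bound).** *Let $\mathsf C_k$ be as in Lemma 2, and let $c,c'$ be independent and uniform on $\mathsf C_k^T$. For all large $n$, with the probability taken also over the rotations,*
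$$\Pr\big(u(c)\equiv u(c')\!\!\pmod q\big)\le\exp\big(-N[J(R-\epsilon)-O(\log J)]\big).$$

*Proof.* See Appendix A. ∎

The loss $O(\log J)$ is incurred once over all $T$ blocks. This is why arbitrary codebooks can be used without a rate penalty.

## IV. Computation over the Vector MAC with Feedback

### A. Problem Formulation and Main Result

**Definition 4 (Computation Capacity).** A computation code of length $n$ has independent uniform messages $w_1,\dots,w_K\in\mathbb F_q^\ell$ and rate $(\ell\log q)/n$. Encoder 1 produces $X_{1,i}$ from $(w_1,Y^{i-1})$. Every other encoder uses only its own message. Inputs must always be admissible, and the decoder estimates $w_1+\dots+w_K$ from $Y^n$.

A rate $R$ is achievable if there are codes with lengths tending to infinity, limiting rate at least $R$, and vanishing error probability. As in [2], the prime $q$ is a design parameter. The supremum of achievable rates is $C_{\rm fb}$. We write $C_{\rm all}$ for the capacity with feedback to every encoder, and $C_{\rm nf}(\mathsf S)$ for the capacity of the channel with user set $\mathsf S$ and no feedback.

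Any linear combination with nonzero coefficients reduces to the sum by relabeling the messages.

**Theorem 1 (Reduction by One User).** *For every channel in Definition 1,*
$$\min\{C_1,C_\Sigma\}\le C_{\rm fb}\le\min\{C_1,C_{\rm nf}([2,K])\},\qquad C_{\rm fb}\le C_{\rm all}\le\min_kC_k.$$

*Proof Outline.* The full proof is in Appendix B. Each encoder $k\ge2$ sends a codeword sequence $c$ for which a linear hash of $u(c)$ equals its message. By Lemmas 3(c) and 5, this sequence is nearly uniform. Encoder 1 can therefore decode the sum of the other signals in each block and run recursion (3). By (4), the receiver's weighted sum is close to a sum of $K$ grid points. A small fraction of parity checks identifies that sum modulo $q$, and its hash is the sum of the messages. ∎

### B. Channels Whose Capacity Is Determined Exactly

**Theorem 2 (Two Users).** *For $K=2$, arbitrary $H_1,H_2$, and any input alphabet $\mathsf X_2$,*
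$$C_{\rm fb}=C_{\rm all}=\min\{C_1,C_2\}.$$

*Proof.* Apply Theorem 1 with $C_\Sigma=C_2$. ∎

No relation is required between the column spaces of $H_1$ and $H_2$, or between the two optimal input distributions. For example, user 1 may water-fill over several antennas while user 2 has one antenna and a binary constellation. On the symmetric channel, the capacity is $\frac12\log(1+P)$, compared with the rate of [11].

**Corollary 1 (Any Number of Users).** *If $C_\Sigma\ge C_1$, then $C_{\rm fb}=C_{\rm all}=C_1$. In particular, consider the scalar channel with unit gains, unrestricted alphabets and*
$$P_k\ge P_1+1-\frac1{K-1}\qquad(k\ge2).$$
*Its computation capacity with feedback is $\frac12\log(1+P_1)$.*

*Proof.* The first claim follows from Theorem 1. For the second, let users $2,\dots,K$ all use power $P_1+1-\frac1{K-1}$, and apply Lemma 1 with $L=K-1$. ∎

## V. The Symmetric Channel with Three or More Users

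On the symmetric channel with $K\ge3$, the cut-set bound does not match our achievable rate. The following converse shows that, at high SNR, the slack is in the cut-set bound.

**Proposition 1 (Converse without Feedback).** *For fixed $L\ge2$, the symmetric $L$-user channel satisfies*
$$C_{\rm nf}([1,L])\le\tfrac12\log\Big(\frac1L+P\Big)+O(P^{-5/4})\qquad(P\to\infty).$$

*Proof Outline.* The full proof is in Appendix C. For each user, we introduce an auxiliary receiver at which that user's gain is slightly reduced and the other gains are slightly increased. The $L$ perturbations sum to zero. Their average effect on the entropy of the output, conditioned on the sum of the messages, is therefore bounded above by a second-order term. On the other hand, the weakened user limits what each auxiliary receiver can learn about that sum, and this effect is of first order. Balancing the two effects gives the bound. ∎

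**Theorem 3 (Symmetric Channel).** *Fix $K\ge3$. For every $P>0$, we have $C_{\rm fb}\ge\frac12\log(\frac1{K-1}+P)$. As $P\to\infty$,*
$$C_{\rm fb}=\tfrac12\log\Big(\frac1{K-1}+P\Big)+O(P^{-5/4}).$$

*Proof.* Combine Theorem 1 with Lemma 1 and Proposition 1, both applied with $L=K-1$. ∎

**Remark 1.** Theorems 2 and 3, Lemma 1 and Proposition 1 give, for every $K\ge2$,
$$\lim_{P\to\infty}2P\Big(\tfrac12\log(1+P)-C_{\rm fb}\Big)=1-\frac1{K-1},\qquad \lim_{P\to\infty}2P\big(C_{\rm fb}-C_{\rm nf}([1,K])\big)=\frac1{K(K-1)}.$$
Thus one feedback link strictly increases the computation capacity at high SNR. In that regime, it attains the cut-set bound if and only if $K=2$.

## VI. Conclusion

Feedback to one encoder converts codes for decoding the sum of $K-1$ signals into computation codes for $K$ users. This determines the feedback computation capacity of the two-user vector Gaussian MAC, with an arbitrary alphabet at the second encoder, and of the $K$-user channels in Corollary 1. For $K\ge3$ symmetric users, our characterization is asymptotic and concerns feedback to one encoder. We have not determined their capacity at finite SNR, or with feedback to all encoders.

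## Appendix A: Proof of Lemma 5

Write
$$\phi(c)-\phi(c')=\sum_{\tau<J}\beta^{-\tau}\Omega_\tau y_\tau,\qquad y_\tau=\sum_{i<m}B_{\tau,i}A(c_{\tau m+i}-c'_{\tau m+i}).$$
The vectors $y_\tau$ are independent of each other and of all the matrices $\Omega_\tau$.

**Step 1 (Separation within a Group of $m$ Blocks).** Put
$$\rho=\frac{\sqrt\epsilon\,e^{-2mR}}{\beta T\sqrt m}.$$
By Lemma 2, the probability that all $m$ codeword differences in $y_\tau$ have norm at most $\sqrt{\epsilon n}$ is at most $4^me^{-N(R-\epsilon)}$.

Otherwise, for some $i$ and $j$, row $j$ of the $i$th difference has norm greater than $\sqrt{\epsilon n/m}$. This row enters row $j+i$ of $y_\tau$ after multiplication by $b_{i,j}\alpha_j\ge1/(\beta T)$ and rotation by $O_{\tau,i,j}$. Condition on everything except this rotation. By Lemma 3(a), the probability that $\|y_\tau\|\le\rho\sqrt n$ is at most $e^{-2mR(n-1)}\le e^{-NR}$. Therefore
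$$\Pr(\|y_\tau\|\le\rho\sqrt n)\le\pi_0:=(4^m+1)e^{-N(R-\epsilon)}.\tag{5}$$

**Step 2 (Reduction Modulo $q$).** Since $\|G_t\|_{\rm op}\le\beta^{-\lfloor t/m\rfloor}$, the energy constraint gives $\|\phi(c)\|\le\kappa\sqrt n$, where
$$\kappa=\frac{m\|H_k\|_{\rm op}\sqrt{P_k}}{1-\beta^{-1}}.$$
If $u(c)-u(c')=qz$ with $z\in\mathbb Z^N$, then
$$\|\phi(c)-\phi(c')-q\Delta z\|\le\Delta\sqrt N.\tag{6}$$
By (1), this forces $\|z\|\le(2\kappa\beta T+1)\sqrt N$. By Lemma 3(b), at most $\Gamma^N$ vectors $z$ qualify, where $\Gamma=10(\kappa\beta T+1)$.

**Step 3 (The First Separated Group).** Let $\tau^*$ be the first index with $\|y_{\tau^*}\|>\rho\sqrt n$, and put $\tau^*=J$ if there is none. By (5), $\Pr(\tau^*=\tau)\le\pi_0^\tau$.

Given $\tau^*=\tau<J$, condition on everything except $\Omega_\tau$. For each $z$, Lemma 3(a) bounds the probability of (6) by $(\sqrt m\,\beta^{\tau-J}/\rho)^{N-1}$. The collision probability is therefore at most
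$$\pi_0^J+\Gamma^N\sum_{\tau<J}\pi_0^\tau\Big(\frac{\sqrt m\,\beta^{\tau-J}}\rho\Big)^{N-1}\le(J+1)\big((4^m+1)\beta\big)^J\Big(\frac{\Gamma\sqrt m}\rho\Big)^Ne^{-NJ(R-\epsilon)}.$$
The first two factors on the right do not depend on $n$, and $\log(\Gamma\sqrt m/\rho)=O(\log J)$. ∎

## Appendix B: Proof of Theorem 1

For achievability, we use the parameters of Section III and the sets $\mathsf C_k$ of Lemma 2.

**Step 1 (The Linear Code).** Let
$$\ell=\lfloor(1-3\epsilon/R)N\rfloor,\qquad r=\lceil\epsilon N/R\rceil.$$
Choose a uniform $(\ell+r)\times N$ matrix $M$ over $\mathbb F_q$. Denote its first $\ell$ rows by $M'$ and its last $r$ rows by $M''$. Choose independent uniform offsets $a_1,\dots,a_K\in\mathbb F_q^r$. For now, $M$, the offsets and the rotations are common randomness.

If $q$ is large, both of the following hold with probability tending to one.

- (i) $M$ has full row rank.
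- (ii) Every $z\in\mathbb Z^N$ with $\|z\|\le2(K+2)\sqrt N$ and $M''z\equiv0$ satisfies $z\equiv0\pmod q$.

Indeed, (i) fails with probability at most $q^{\ell+r-N}$. By Lemma 3(b), (ii) fails with probability at most $(10K+25)^Nq^{-r}$, which vanishes once $q^{\epsilon/R}>10K+25$.

**Step 2 (Encoders without Feedback).** Encoder $k\ge2$ selects $c^{(k)}$ uniformly from the sequences in $\mathsf C_k^T$ satisfying
$$Mu(c^{(k)})\equiv(w_k,a_k)\pmod q.$$
If there is no such sequence, it selects an arbitrary one. It transmits admissible blocks whose images under $H_k$ are the entries of $c^{(k)}$. Write $u_k=u(c^{(k)})$.

Compare this with an ideal experiment in which $c^{(k)}$ is uniform on $\mathsf C_k^T$ and $(w_k,a_k)$ is defined to be $Mu_k$. In both experiments, the conditional law of $c^{(k)}$ given $(w_k,a_k)$, $M$ and the rotations is the same. Their total variation distance is thus the expected distance of the hash from uniform.

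Since $\log q\le JR$, we have $q^{\ell+r}\le qe^{NJ(R-2\epsilon)}$. Lemma 3(c), Lemma 5 and Jensen's inequality bound the distance by
$$\tfrac12\sqrt q\,\exp\Big(-\frac N2\big[J\epsilon-O(\log J)\big]\Big).$$
This tends to zero when $q$ is large. It therefore suffices to analyze the ideal experiment for all $k\ge2$. There, the transmitted codewords are independent, uniform, and independent of the noise.

**Step 3 (The Encoder with Feedback).** By (i), encoder 1 can choose $u_1\in[0,q-1]^N$ with $Mu_1\equiv(w_1,a_1)$. It sets $s_0=G_0^{-1}\Delta u_1$. By (1), $\|s_0\|\le\sqrt n/T$.

In block $t$, it sends $X_{1,t}=Fs_t$, or sends zero if this block is not admissible. Through feedback it obtains
$$Y_t-H_1X_{1,t}=V_t+Z_t,\qquad V_t=\sum_{k\ge2}c^{(k)}_t.$$
It applies the decoder of Definition 2 to obtain $\widehat V_t$, and updates
$$s_{t+1}=G_{t+1}^{-1}G_t\big(s_t-A(Y_t-\widehat V_t)\big).$$

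Since $T$ is fixed, all the estimates $\widehat V_t$ are correct with probability tending to one. Until an estimate is wrong or a block is inadmissible, the update coincides with (3). By Lemma 4, with probability tending to one, neither event occurs and $\|s_T\|\le2\sqrt N$.

**Step 4 (The Receiver).** The receiver computes $\Phi=\sum_{t<T}G_tAY_t$. On the event in Step 3, equation (4) gives
$$\Phi=\Delta u_1+\sum_{k\ge2}\phi(c^{(k)})-G_Ts_T.$$
Each rounding error has norm at most $\sqrt N/2$, and $G_T/\Delta$ is orthogonal. Hence
$$\Big\|\frac\Phi\Delta-\sum_{k=1}^Ku_k\Big\|\le(K+2)\sqrt N.$$

The receiver finds an integer vector $\hat u$ within this distance of $\Phi/\Delta$ such that $M''\hat u\equiv\sum_ka_k$. The vector $\sum_ku_k$ qualifies. By (ii), all qualifying vectors are congruent modulo $q$. The receiver outputs
$$M'\hat u\equiv\sum_kM'u_k\equiv\sum_kw_k.$$

**Step 5 (Rate and Removal of Randomness).** The error probability, averaged over all random choices, tends to zero. The input constraints hold for every realization, so we may fix the common randomness and the encoders' random selections.

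As $n\to\infty$, the rate $(\ell\log q)/(nT)$ tends to $(1-3\epsilon/R)(\log q)/J$. By (1), this tends to $R-3\epsilon$ as $q\to\infty$. Letting $\epsilon\to0$ and $R\to\min\{C_1,C_\Sigma\}$ proves the lower bound.

**Step 6 (Upper Bounds).** Consider a reliable code of length $n$ with feedback to all encoders, and let $w_{-k}$ denote all messages except $w_k$. Given $w_{-k}$, the sum of the messages determines $w_k$. Given $(w_{-k},Y^{i-1})$, all inputs at time $i$ except $X_{k,i}$ are known. By Fano's inequality,
$$(1-o(1))\,\ell\log q-\log2\le I(w_k;Y^n\mid w_{-k})\le\sum_{i=1}^n\big[h(H_kX_{k,i}+Z_i)-h(Z_i)\big]\le nC_k.$$
The last step uses the concavity of mutual information in the input law. Thus $C_{\rm all}\le\min_kC_k$, and $C_{\rm fb}\le C_{\rm all}$ is immediate.

Now suppose only encoder 1 has feedback. Fix a value of $w_1$ whose conditional error probability is at most the average. A receiver observing $\sum_{k\ge2}H_kX_{k,i}+Z_i$ can simulate encoder 1 recursively, reconstruct $Y^n$, run the decoder, and subtract $w_1$. This is a code without feedback for users $2,\dots,K$, so $C_{\rm fb}\le C_{\rm nf}([2,K])$. ∎

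## Appendix C: Proof of Proposition 1

Consider reliable codes of length $n\to\infty$ and limiting rate $R$. We may assume $R\ge\frac12\log P$, since otherwise there is nothing to prove. In this appendix, $P$ is large and implied constants depend only on $L$.

Let $X_1,\dots,X_L\in\mathbb R^n$ be the codewords after subtracting their means. They are independent, and they satisfy $\mathbb E\|X_k\|^2\le nP$ and $\|X_k\|\le2\sqrt{nP}$. Put
$$S=\sum_kX_k,\qquad S_k=S-X_k,\qquad Y=S+Z,\qquad W=\sum_kw_k.$$
The variable $W$ is independent of each $S_k$. Fano's inequality gives $I(W;Y)\ge nR-o(n)$ and $I(X_k;X_k+Z)\ge nR-o(n)$. Hence, for large $n$,
$$h(X_k+Z)\ge\frac n2\log\big(2\pi e(1+P)\big)-\frac nP.\tag{7}$$

We use the following fact repeatedly. If $f$ is the negative logarithm of a mixture of Gaussian densities with covariance $\nu I$, then $\|y\|^2/(2\nu)-f(y)$ is convex. Consequently,
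$$f(y+x)\le f(y)+\langle\nabla f(y),x\rangle+\frac{\|x\|^2}{2\nu}.\tag{8}$$

**Step 1 (Auxiliary Receivers).** Let $\delta=1/P$, $b=1+\delta/L$ and $a=b-\delta$. Define
$$Y_k=Y+\delta(S/L-X_k)=bS_k+aX_k+Z.$$
The displacements $Y_k-Y$ sum to zero, and the average of their expected squared norms is at most $n\delta^2P(1-1/L)$.

Apply (8), with $\nu=1$, to the negative log-density of $Y$ given $W$. Averaging over $k$ cancels the linear terms. Since entropy is at most cross-entropy,
$$\frac1L\sum_kh(Y_k\mid W)\le h(Y\mid W)+\frac{n(1-1/L)}{2P}.$$
Also,
$$h(Y_k\mid W)-h(Z)\ge I(S_k;Y_k\mid W)\ge I(S_k;Y_k),$$
because $S_k$ is independent of $W$. Combining these bounds with $I(W;Y)=h(Y)-h(Y\mid W)$ gives
$$nR-o(n)\le\frac1L\sum_k\big[h(Y)-I(S_k;Y_k)\big]-h(Z)+\frac{n(1-1/L)}{2P}.\tag{9}$$

**Step 2 (A Smooth Reference Density).** Fix $k$, and put
$$U=\frac{aX_k+Z}b,\qquad Y'=S_k+U=\frac{Y_k}b,\qquad \nu=\frac{1+a^2P}{b^2}.$$
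Then $\mathbb E\|U\|^2\le n\nu$ and $\nu=P+O(1)$. Let $G\sim\mathcal N(0,\nu I)$ be independent of $S_k$, and let $f$ be the negative log-density of $S_k+G$.

Use the posterior for the channel $S_k\mapsto S_k+G$ in the variational lower bound on mutual information. This yields
$$I(S_k;Y')\ge\mathbb Ef(Y')-\frac n2\log(2\pi e\nu).$$
Since $h(Y)\le\mathbb Ef(Y)$, we obtain
$$h(Y)-I(S_k;Y_k)-h(Z)\le\mathbb E[f(Y)-f(Y')]+\frac n2\log\nu.\tag{10}$$

The vector $y-\nu\nabla f(y)$ is a weighted average of values of $S_k$. It therefore has norm $O(\sqrt{nP})$, and
$$\mathbb E\|\nabla f(Y')\|^2=O(n/P),\qquad \mathbb E\|\nabla f(S_k+G)\|^2=O(n/P).\tag{11}$$
Furthermore,
$$Y-Y'=\frac\delta aU+\Big(1-\frac1a\Big)Z,\qquad \mathbb E\|Y-Y'\|^2=O(n/P).$$
By (8), (11) and the Cauchy–Schwarz inequality,
$$\frac1n\mathbb E[f(Y)-f(Y')]\le\frac\delta a\,\theta+O(P^{-3/2}),\qquad \theta:=\frac1n\mathbb E\langle\nabla f(Y'),U\rangle.\tag{12}$$

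**Step 3 (Two Estimates of the Cross-Entropy).** Define $\psi(t)=\frac1n\mathbb Ef(S_k+tU)$. We claim that
$$\psi(1)\le\tfrac12\log(2\pi eLP)+O(P^{-1/2}),\tag{13}$$
and that, uniformly for $\frac12\le t\le1$,
$$\psi(t)\ge\tfrac12\log\big(2\pi eP(L-1+t^2)\big)-O(P^{-1}).\tag{14}$$

To prove (13), note that (7) bounds the relative entropy of $X_k+Z$ with respect to $\mathcal N(0,(1+P)I)$ by $n/P$. Talagrand's inequality [23] states that the squared quadratic Wasserstein distance from any law to $\mathcal N(0,vI)$ is at most $2v$ times their relative entropy. Here this bound is $O(n)$.

Since $X_k+Z-U=Y-Y'$ and $\nu=P+O(1)$, we can couple $U$ and $G$, independently of $S_k$, so that $\mathbb E\|U-G\|^2=O(n)$. Apply (8) at the point $S_k+G$ and use (11). This gives
$$n\psi(1)\le h(S_k+G)+O(nP^{-1/2}).$$
The Gaussian maximum-entropy bound proves (13).

To prove (14), let $E=S_k+tU$. Then
$$n\psi(t)\ge h(E)=h(tU)+I(S_k;E).$$
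Since $0<a\le1$, the vector $aX_k+Z$ has the law of $a(X_k+Z)$ plus independent Gaussian noise. By (7),
$$\tfrac1nh(tU)\ge\tfrac12\log(2\pi et^2P)-O(P^{-1}).$$

Let $\widetilde S=\sum_{j\ne k}(X_j+Z^{(j)})$, where the $Z^{(j)}$ are new independent standard Gaussian vectors. The entropy power inequality and (7) give
$$\tfrac1nh(\widetilde S)\ge\tfrac12\log\big(2\pi e(L-1)P\big)-O(P^{-1}).$$
With $\lambda=(L-1)/(L-1+t^2)$,
$$\tfrac1n\mathbb E\|\widetilde S-\lambda E\|^2\le(1-\lambda)^2(L-1)P+\lambda^2t^2\nu+L-1=\frac{(L-1)t^2P}{L-1+t^2}+O(1).$$
Data processing and the maximum-entropy bound now yield
$$\tfrac1nI(S_k;E)\ge\tfrac1n\big[h(\widetilde S)-h(\widetilde S-\lambda E)\big]\ge\tfrac12\log\frac{L-1+t^2}{t^2}-O(P^{-1}).$$
Adding the bound on $h(tU)$ proves (14).

**Step 4 (Completion of the Bound).** Let $\eta=P^{-1/4}$. Apply (8) at $Y'$ with displacement $-\eta U$, and then use (13) and (14):
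$$\eta\theta\le\psi(1)-\psi(1-\eta)+\frac{\eta^2}2\le\frac12\log\frac L{L-2\eta+\eta^2}+O(P^{-1/2})=\frac\eta L+O(P^{-1/2}).$$
Thus $\theta\le1/L+O(P^{-1/4})$. The definitions of $a$, $b$ and $\nu$ also give
$$\tfrac12\log\nu=\tfrac12\log(1+P)-\frac1P+O(P^{-2}).$$
Substitute these estimates into (9), (10) and (12), and let $n\to\infty$:
$$R\le\tfrac12\log(1+P)-\frac1P+\frac1{LP}+\frac{1-1/L}{2P}+O(P^{-5/4})=\tfrac12\log\Big(\frac1L+P\Big)+O(P^{-5/4}).\qquad∎$$
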